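\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Abelian Higgs vortices on manifolds with boundary]{Limit varifolds of the abelian Higgs energy on Riemannian manifolds with boundary}
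\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the self-dual abelian Higgs energies on a compact Riemannian $n$-manifold with boundary, under the natural boundary conditions. We show that critical points of bounded energy concentrate on a stationary $(n-2)$-varifold with free boundary, whose multiplicity is an integer also on the boundary. The boundary need not be convex. This carries the theorem of Pigati and Stern over to manifolds with boundary. Integrality persists when the equations hold only up to an error bounded in $L^2$, which is new even on closed manifolds. As consequences, we construct free boundary varifolds by min-max, show that the gradient flows converge to free boundary Brakke flows, and prove in every dimension the codimension two analogue of the modified De Giorgi conjecture on the Willmore functional.
\end{abstract}

\maketitle

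\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq 3$ with smooth boundary, and let $L\to M$ be a Hermitian line bundle. Given $\ep>0$, the \emph{self-dual abelian Higgs energy} of a section $u$ and a metric connection $\nabla$ with curvature $-i\omega$ is
\begin{equation}
E_\ep(u,\nabla):=\int_M |\nabla u|^2+\ep^2|\omega|^2+\frac{(1-|u|^2)^2}{4\ep^2}.
\end{equation}
When nothing is prescribed along $\partial M$, its critical points solve
\begin{equation}\label{E:EL}
\left\{\begin{array}{cl}
\nabla^*\nabla u=\dfrac{1-|u|^2}{2\ep^2}\,u,\qquad \ep^2d^*\omega=\la\nabla u,iu\ra & \text{in } M,\\[2mm]
\nabla_\nu u=0,\qquad \iota_\nu\omega=0 & \text{on }\partial M,
\end{array}\right.
\end{equation}
where $\nu$ denotes the outer unit normal. This is the Ginzburg--Landau model of superconductivity at critical coupling. Its finite energy solutions in the plane were classified by Taubes \cite{Ta,JT}.

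On a \emph{closed} manifold, Pigati and Stern \cite{PS} proved that critical points of bounded energy concentrate, as $\ep\to0$, on a stationary integral $(n-2)$-varifold. Their theorem is the codimension two counterpart of the Hutchinson--Tonegawa theorem \cite{HT} for the Allen--Cahn equation. Parise, Pigati and Stern then established $\Gamma$-convergence to the area \cite{PPS1} and convergence of the gradient flows to Brakke flows \cite{PPS2}. Solutions concentrating on a given minimal submanifold were constructed in \cite{DPP,BdP}, and regularity questions are treated in the recent papers \cite{NW,BGH}. None of these works concerns the behavior of \eqref{E:EL} at $\partial M$.

For the Allen--Cahn equation the Neumann problem is much better understood. Tonegawa \cite{To03} treated convex domains, and Mizuno--Tonegawa \cite{MT} and Kagaya \cite{Ka} studied the parabolic equation. Li, Parise and Sarnataro \cite{LPS} proved that, on any manifold with boundary, the limit interface is a free boundary varifold which is integral up to the boundary. See \cite{LPS2,DDPS} for later work on stable solutions. In codimension two the same question has, to our knowledge, remained open, even in a Euclidean ball.

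We answer this question, and we do so for a much larger class than critical points. Consider the squared $L^2$-norm of the gradient of $E_\ep$, normalized as
\begin{equation}
\Wcal_\ep(u,\nabla):=2\int_M\Big|\nabla^*\nabla u-\frac{1-|u|^2}{2\ep^2}u\Big|^2+\Big|\ep\, d^*\omega-\frac{\la\nabla u,iu\ra}{\ep}\Big|^2 .
\end{equation}
Suppose that the boundary conditions in \eqref{E:EL} hold and that $E_\ep+\Wcal_\ep$ stays bounded. Our main result, Theorem \ref{T:main}, says that the energy then concentrates on an integral varifold with free boundary, and gives the sharp $L^2$ bound for its mean curvature. This covers critical points and almost all time slices of gradient flows. It also implies that $E_\ep+\Wcal_\ep$ $\Gamma$-converges to $2\pi\int_\Sigma(1+|H|^2)$ at smooth submanifolds $\Sigma$ of codimension two. For hypersurfaces, the corresponding statement is De Giorgi's conjecture \cite{DG} as modified by Bellettini and Paolini \cite{BP}, which R\"oger and Sch\"atzle \cite{RS} proved in dimensions two and three.

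Let us describe the difficulties. The monotonicity formula in \cite{PS} rests on a pointwise upper bound for the discrepancy $\ep|\omega|-\frac{1-|u|^2}{2\ep}$, obtained from a Bochner inequality. On a non-convex boundary this inequality acquires a boundary term of the wrong sign, which can be of size $\ep^{-1}$. We handle it with two ideas taken from \cite{LPS}. The first is to test the Pohozaev identity with a normal vector field. This bounds the energy on $\partial M$ by the bulk energy and its radial derivative, and makes reflections unnecessary. The second is to give up the sharp discrepancy inequality. A much weaker bound, combined with the small volume of the transition region, gains a power of $\ep$ in an \emph{integral} estimate, and this is all that monotonicity requires. Related uses of weak discrepancy bounds appear in \cite{To05,Ka}.

The weak bound in \cite{LPS} is pointwise, and an $L^2$ error is too rough for that. Ours is a bound in $H^1$ (Proposition \ref{P:H1}). The resulting integral estimate is global, and we localize it at most points by Besicovitch's theorem. Since we cannot choose these points, we need a monotonicity inequality centered anywhere in $M$, whereas the balls in \cite{LPS} either avoid the boundary or are centered on it. Lemma \ref{L:mono} provides such an inequality. The exponential decay estimates of \cite{PS} are also unavailable, and an integral identity replaces them (Proposition \ref{P:core}). Finally, half of a vortex lying along $\partial M$ would give multiplicity $\frac12$. We exclude this by a parity argument.

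Section \ref{S:prelim} fixes notation and lists the results that we quote. The theorems are stated in Section \ref{S:main}. Section \ref{S:mono} contains the estimates at fixed $\ep$. Rectifiability and integrality are proved in Sections \ref{S:rect} and \ref{S:int}, and the applications in Section \ref{S:appl}.

\section{Notations and preliminaries}\label{S:prelim}

\subsection{Ambient space and boundary geometry}
We allow $\partial M=\emptyset$, and regard $M$ as a smooth domain in a closed Riemannian manifold $\widetilde M$. Distances and balls $B_\rho(x)$ are those of $\widetilde M$, and $D$ is the Levi-Civita connection. Unlabelled integrals are over $M$, with respect to the volume $dv$. We call a vector field \emph{tangential} if it is tangent to $\partial M$ along $\partial M$.

Fix $r_0\in(0,1)$ so small that Besicovitch's covering theorem holds for balls of radius at most $r_0$, and that for $x\in M$ and $r=\dist(x,\cdot)\leq r_0$,
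\begin{equation}\label{E:geom}
|D(rDr)-g|\leq Cr,\qquad |rDr\cdot\nu|\leq \dist(x,\partial M)+Cr^2\ \text{ on }\partial M .
\end{equation}
The second inequality is Taylor's formula for the signed distance from $\partial M$.

If $\eta$ is a $2$-form with $\iota_\nu\eta=0$, then $\int\la d\beta,\eta\ra=\int\la\beta,d^*\eta\ra$ for all $1$-forms $\beta$. For two such forms $\eta,\eta'$ of class $H^1$, Gaffney's identity \cite[Section 2.1]{Schw} reads
\begin{equation}\label{E:Gaffney}
\int\la D\eta,D\eta'\ra=\int\la d\eta,d\eta'\ra+\la d^*\eta,d^*\eta'\ra+\la\mathcal R\eta,\eta'\ra+\int_{\partial M}\la\mathcal S\eta,\eta'\ra .
\end{equation}
Here $\mathcal R$ and $\mathcal S$ are endomorphisms determined by the curvature of $M$ and the second fundamental form of $\partial M$.

\subsection{Sections and connections}
We write $\la\cdot,\cdot\ra$ for real inner products. Locally $\nabla=d-i\alpha$ and $\omega=d\alpha$, and $|\omega|^2=\sum_{a<b}\omega_{ab}^2$. Set
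\[
w:=\frac{1-|u|^2}{2\ep},\qquad \Omega:=\ep\omega,\qquad j:=\la\nabla u,iu\ra,\qquad \psi(X,Y):=2\la i\nabla_Xu,\nabla_Yu\ra .
\]
The energy density is $e:=|\nabla u|^2+|\Omega|^2+w^2$, and $\mu:=e\,dv\mres M$. Direct computation gives
\begin{equation}\label{E:alg}
dj=\psi-|u|^2\omega,\qquad |\psi|\leq|\nabla u|^2,\qquad |j|^2+\ep^2|dw|^2=|u|^2|\nabla u|^2 .
\end{equation}
The errors in \eqref{E:EL} are denoted by
\[
f:=\nabla^*\nabla u-\ep^{-1}wu,\qquad h:=d^*\Omega-\ep^{-1}j,\qquad \tau^2:=|f|^2+|h|^2,
\]
so that $\Wcal_\ep=2\int\tau^2$. Taking the Laplacian of $|u|^2$, we find
\begin{equation}\label{E:w}
d^*dw+\ep^{-2}|u|^2w=\ep^{-1}\big(|\nabla u|^2-\la f,u\ra\big).
\end{equation}
The stress-energy tensor is $T:=e\,g-2A$, where
\[
A(X,Y):=\la\nabla_Xu,\nabla_Yu\ra+\la\iota_X\Omega,\iota_Y\Omega\ra .
\]
Since $0\leq A\leq e\,g$ and $\tr A=|\nabla u|^2+2|\Omega|^2$,
\begin{equation}\label{E:T}
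-e\,g\leq T\leq e\,g,\qquad \tr T=(n-2)e-2(|\Omega|^2-w^2).
\end{equation}

\subsection{Varifolds}
We use the language of \cite{Si}. An $(n-2)$-varifold $V$ in $\widetilde M$, supported in $M$, has \emph{free boundary} and mean curvature $H\in L^2(\|V\|)$ if
\[
\delta V(X)=-\int H\cdot X\,d\|V\|\quad\text{for all tangential }X,
\]
and $H\cdot\nu=0$ holds $\|V\|$-a.e.\ on $\partial M$ (cf.\ \cite{Ed}). It is \emph{stationary with free boundary} if $H=0$. We quote three facts. The first and third pass to $\widetilde M$ by an isometric embedding.
\begin{itemize}
\item[(V1)] (Rectifiability, \cite{All72}, \cite[Theorem 42.4]{Si}.) A varifold with locally bounded first variation and positive lower density almost everywhere is rectifiable.
\item[(V2)] (Strong constancy lemma, \cite{All86}.) Let $m_k\geq0$ be functions on a Euclidean ball which converge as measures to a constant $\theta$. Suppose that each derivative has the form $\partial_am_k=\Div P_{k,a}+q_{k,a}$, with $P_{k,a},q_{k,a}\to0$ in $L^1$. Then $m_k\to\theta$ in $L^1_{loc}$.
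\item[(V3)] (Locality, \cite{Sc,Me}.) Let $V$ be an integral varifold with mean curvature $H\in L^2$ in an open set, and let $\Sigma$ be a $C^2$ submanifold of that set, of the same dimension as $V$. Then $H=H_\Sigma$ holds $\|V\|$-a.e.\ on $\Sigma$.
\end{itemize}

\subsection{Planar vortices}\label{SS:vortex}
Let $\ep=1$. By Taubes' theorem (\cite{Ta}, \cite[Chapter III]{JT}), every smooth solution of $f=h=0$ on $\R^2$ with finite energy satisfies
\begin{equation}\label{E:vortex}
\nabla_2u=\pm i\nabla_1u,\qquad \omega_{12}=\pm w
\end{equation}
for one choice of sign. Its energy is $2\pi N$, where $N$ is the number of zeros of $u$ counted with multiplicity. For $N=1$ there is a solution of the form $(\mathsf f(r)e^{i\vartheta},\,d-i\mathsf a(r)d\vartheta)$, where $1-\mathsf f$ and $1-\mathsf a$ decay exponentially together with their derivatives.

\subsection{Constants and cutoffs}
Unless stated otherwise, $C$ depends only on $M\subset(\widetilde M,g)$ and on the constant $\Lambda_0$ below. We write $s^\pm=\max\{\pm s,0\}$. We fix a smooth nonincreasing function $\varphi$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$.

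\section{Assumptions and main results}\label{S:main}

\subsection{Assumptions}
A pair $(u,\nabla)$ is \emph{admissible} if it is smooth up to the boundary and satisfies $\nabla_\nu u=0$ and $\iota_\nu\omega=0$ on $\partial M$. In particular $\partial_\nu w=0$. We consider admissible pairs with $\ep\in(0,1)$ and
\begin{equation}\label{E:bound}
\Lambda:=E_\ep(u,\nabla)+\Wcal_\ep(u,\nabla)\leq\Lambda_0 .
\end{equation}
No pointwise bound on $u$ is assumed.

\subsection{Energy on the boundary}
The derivative of $e$ along the variation $(u+tv,\nabla-it\beta)$ is
\begin{equation}\label{E:edot}
\dot e=2\la\nabla u,\nabla v-i\beta u\ra+2\ep^2\la\omega,d\beta\ra-2\ep^{-1}w\la u,v\ra .
\end{equation}
For admissible pairs, therefore, $\int\dot e=2\int\la f,v\ra+\ep\la h,\beta\ra$. Define
\begin{equation}\label{E:F}
F(X):=2\la f,\nabla_Xu\ra+2\la h,\iota_X\Omega\ra,\qquad\text{so that}\qquad |F(X)|\leq2\tau A(X,X)^{1/2}.
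\end{equation}
The second part of the next lemma is modelled on \cite[Lemmas 3.2 and 4.3]{LPS}.

\begin{lemma}[Pohozaev identity and boundary energy]\label{L:Poh}
For every admissible pair and every smooth vector field $X$,
\begin{equation}\label{E:Poh}
\int\la T,DX\ra=\int_{\partial M}e\,X\cdot\nu-\int F(X).
\end{equation}
For every smooth $\phi\geq0$,
\begin{equation}\label{E:bdry}
\int_{\partial M}\phi\,e\leq\int|d\phi|\,e+C\int\phi\,(e+\tau^2).
\end{equation}
In particular $\int_{\partial M}e\leq C\Lambda$.
\end{lemma}

\begin{proof}
Take $v=\nabla_Xu$ and $\beta=\iota_X\omega$. Then $\nabla_Yv-i\beta(Y)u=\nabla^2_{X,Y}u+\nabla_{D_YX}u$, and $d\beta$ is the Lie derivative of $\omega$ along $X$. Hence $\dot e=X(e)+2\la A,DX\ra$, and the divergence theorem gives \eqref{E:Poh}. For \eqref{E:bdry}, let $X$ be $\phi$ times a smooth extension of $\nu$ of length at most one, and use \eqref{E:T} and \eqref{E:F}.
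\end{proof}

\subsection{Main results}
A subscript $k$ refers to the $k$-th pair of a sequence.

\begin{theorem}\label{T:main}
Let $\ep_k\to0$ and let $(u_k,\nabla_k)$ be admissible pairs satisfying \eqref{E:bound}. Then there are a subsequence and an $(n-2)$-varifold $V$ in $\widetilde M$, supported in $M$, with the following properties.
\begin{itemize}
\item[(1)] (Equipartition) $\int\big||\Omega_k|^2-w_k^2\big|\to0$.
\item[(2)] (Concentration) $V$ is rectifiable, $\mu_k\to2\pi\|V\|$ and $T_k\,dv\to2\pi S\|V\|$, where $S(x)$ is the orthogonal projection onto the tangent plane of $V$ at $x$.
\item[(3)] (Integrality) The multiplicity of $V$ is an integer $\|V\|$-a.e., including on $\partial M$.
\item[(4)] (First variation) $V$ has bounded first variation in $\widetilde M$. It has free boundary, and for every smooth $\phi\geq0$ its mean curvature satisfies
\[
2\pi\int\phi|H|^2\,d\|V\|\leq\liminf_{k\to\infty}\,2\int\phi\,\tau_k^2 .
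\]
\end{itemize}
\end{theorem}

\begin{theorem}[Critical points]\label{T:crit}
\begin{itemize}
\item[(1)] If the pairs in Theorem \ref{T:main} solve \eqref{E:EL}, then $V$ is an integral varifold which is stationary with free boundary. For each $\delta\in(0,1)$, the sets $\{|u_k|\leq\delta\}$ converge to $\spt\|V\|$ in the Hausdorff sense on all of $M$.
\item[(2)] On the trivial bundle, for all small $\ep$ there is a smooth solution of \eqref{E:EL} with $C^{-1}\leq E_\ep\leq C$, where $C=C(M,g)$. The resulting varifold $V$ is nonzero.
\end{itemize}
\end{theorem}

\begin{theorem}[Gradient flows]\label{T:flow}
Let $\ep_k\to0$ and let $(u_k(t),\nabla_k(t))$, $t\in[0,t_*)$, be smooth admissible solutions of
\[
\partial_tu=-f,\qquad \partial_t\alpha=-\ep^{-1}h,
\]
with initial energy at most $\Lambda_0$. Along a subsequence, $\mu_k(t)\to\mu(t)$ for every $t$. For a.e.\ $t$ we have $\mu(t)=2\pi\|V_t\|$, where $V_t$ is an integral varifold with free boundary. Moreover $\iint|H|^2d\mu(t)dt\leq\Lambda_0$, and
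\begin{equation}\label{E:Brakke}
\int\phi\,d\mu(t)\,\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\big(\partial_t\phi+H\cdot D\phi-\phi|H|^2\big)\,d\mu(t)\,dt
\end{equation}
for all $0\leq t_1<t_2<t_*$ and all smooth $\phi(x,t)\geq0$ with $\partial_\nu\phi=0$.
\end{theorem}

Inequality \eqref{E:Brakke} is the one by which Edelen \cite{Ed} defines free boundary Brakke flows.

\begin{theorem}[Approximation of the Willmore functional]\label{T:Gamma}
Let $M$ be oriented, and let $\Sigma$ be a smooth closed oriented $(n-2)$-manifold embedded in the interior of $M$. Let $\ep_k\to0$. Suppose that admissible pairs satisfy $\int\omega_k\wedge\beta\to2\pi\int_\Sigma\beta$ for all smooth $(n-2)$-forms $\beta$ supported in the interior. Then
\[
\liminf_{k\to\infty}\,(E_{\ep_k}+\Wcal_{\ep_k})(u_k,\nabla_k)\geq2\pi\int_\Sigma\big(1+|H_\Sigma|^2\big)\,d\Hcal^{n-2}.
\]
On a line bundle depending only on $\Sigma$, there is such a sequence for which $E_{\ep_k}+\Wcal_{\ep_k}$ converges to the right hand side.
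\end{theorem}

\begin{remark}
For $\partial M=\emptyset$, Theorem \ref{T:crit} is due to Pigati and Stern \cite{PS}, and convergence to Brakke flows is due to \cite{PPS2}. The existence of stationary integral varifolds also belongs to Almgren's min-max theory. The content of Theorem \ref{T:crit}(2) is that free boundary ones arise from solutions of \eqref{E:EL}.
\end{remark}

\begin{remark}
We do not claim that $\|V\|(\partial M)=0$. Theorem \ref{T:flow} concerns given smooth solutions, and we do not discuss the parabolic existence theory at fixed $\ep$.
\end{remark}

\section{Monotonicity formula and discrepancy estimates}\label{S:mono}

In this section $(u,\nabla)$ is a single admissible pair satisfying \eqref{E:bound}. We use two forms of the discrepancy, and the transition region $Z$:
\[
\xi:=|\Omega|-w^+,\qquad \zeta:=(|\Omega|^2-w^2)^+,\qquad Z:=\{|u|^2\leq\tfrac34\}.
\]
Since $w\geq\frac1{8\ep}$ on $Z$, for every Borel set $U$ we have
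\begin{equation}\label{E:elem}
\xi^+\leq|\Omega|,\qquad \zeta\leq2\xi^+\sqrt e,\qquad |Z\cap U|\leq64\,\ep^2\mu(U).
\end{equation}

\subsection{Almost monotonicity formula}
Fix $x\in M$ and put $r=\dist(x,\cdot)$, $\ell=\dist(x,\partial M)$,
\[
\varphi_\rho:=\varphi(r/\rho),\qquad I(\rho):=\int\varphi_\rho\,e .
\]

\begin{lemma}[Almost monotonicity at an arbitrary center]\label{L:mono}
There is a function $a\geq0$ with $\int_0^{r_0}a(\rho)\,d\rho\leq C$ such that, for $0<\rho\leq r_0$,
\begin{equation}\label{E:mono}
I'(\rho)\geq\Big(\frac{n-2}{\rho}-a(\rho)\Big)I(\rho)-\frac2\rho\int\varphi_\rho\,\zeta-C\int\varphi_\rho\,\tau^2 .
\end{equation}
\end{lemma}

\begin{proof}
Use $X=\varphi_\rho\,rDr$ in \eqref{E:Poh}. By \eqref{E:geom}, \eqref{E:T} and $\varphi'\leq0$,
\[
\int\la T,DX\ra\geq(n-2-C\rho)I-\rho I'-2\int\varphi_\rho\zeta .
\]
There is no boundary term when $\rho\leq\ell$. Thus \eqref{E:geom} gives $|X\cdot\nu|\leq b\,\varphi_\rho$, where
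\[
b(\rho):=\ell\,\mathbf 1_{\{\rho>\ell\}}+C\rho^2\leq C\rho .
\]
We have $|d\varphi_\rho|\leq2\partial_\rho\varphi_\rho$, because $r\geq\rho/2$ wherever $d\varphi_\rho\neq0$. So \eqref{E:bdry} yields $\int_{\partial M}\varphi_\rho e\leq2I'+C\int\varphi_\rho(e+\tau^2)$. Together with \eqref{E:F}, these estimates give
\[
(\rho+2b)I'\geq(n-2)I-2\int\varphi_\rho\zeta-C\rho\int\varphi_\rho(e+\tau^2).
\]
Since $\rho^{-1}-2b\rho^{-2}\leq(\rho+2b)^{-1}\leq\rho^{-1}$, we obtain \eqref{E:mono} with $a=2(n-2)b\rho^{-2}+C$. Its integral is bounded independently of $x$, because $\int_\ell^\infty\ell\rho^{-2}d\rho=1$ for $\ell>0$.
\end{proof}

\subsection{Estimates for the discrepancy}
We first show that the region $\{|u|>1\}$ is negligible. Put
\[
\varrho:=(w^-)^2+(|u|^2-1)^+|\nabla u|^2 .
\]

\begin{lemma}[Estimate where $|u|>1$]\label{L:over}
We have
\[
\int|dw^-|^2+\ep^{-2}|u|^2(w^-)^2+\ep^{-1}w^-|\nabla u|^2\leq\int|f|^2 .
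\]
Consequently $\int\varrho\leq\ep^2\Lambda$ and $\int|u|^2(|\nabla u|^2+w^2)\leq C\Lambda$. If $f=0$, then $|u|\leq1$.
\end{lemma}

\begin{proof}
Test \eqref{E:w} with $-w^-$. The integral on the left then equals $\ep^{-1}\int w^-\la f,u\ra$, and Young's inequality applies. The consequences follow from $(|u|^2-1)^+=2\ep w^-$.
\end{proof}

\begin{proposition}[Weak bound on the discrepancy]\label{P:H1}
We have
\[
\int|d\xi^+|^2+\ep^{-2}|u|^2(\xi^+)^2+\xi^+|\nabla u|^2+|u|^2e\leq C\Lambda .
\]
\end{proposition}

\begin{proof}
Let $\eta:=\xi^+\Omega/|\Omega|$, with $\eta=0$ where $\Omega=0$. This is a Lipschitz function of $(\Omega,w^+)$. It satisfies $|\eta|\leq|\Omega|$ and $\iota_\nu\eta=0$. Apply \eqref{E:Gaffney} to $\Omega$ and $\eta$. By Lemma \ref{L:Poh}, the terms involving $\mathcal R$ and $\mathcal S$ are at most $C\Lambda$. Since $d\Omega=0$ and $d^*\Omega=\ep^{-1}j+h$, an integration by parts and \eqref{E:alg} give
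\begin{equation}\label{E:a}
\int\la D\Omega,D\eta\ra+\ep^{-2}|u|^2|\Omega|\xi^+\leq\int\big(\ep^{-1}|\nabla u|^2\xi^++C|h||D\eta|\big)+C\Lambda .
\end{equation}
Testing \eqref{E:w} with $\xi^+$ gives
\begin{equation}\label{E:b}
\int\la dw,d\xi^+\ra+\ep^{-2}|u|^2w\,\xi^+=\ep^{-1}\int\big(|\nabla u|^2-\la f,u\ra\big)\xi^+ .
\end{equation}
On $\{\xi>0\}$, write $\hat\Omega=\Omega/|\Omega|$. There
\[
\la D\Omega,D\eta\ra-\la dw^+,d\xi\ra=|d\xi|^2+\xi|\Omega||D\hat\Omega|^2\geq|d\xi|^2+\xi^2|D\hat\Omega|^2=|D\eta|^2 ,
\]
while $D\eta$ and $d\xi^+$ vanish a.e.\ on $\{\xi\leq0\}$. Subtract \eqref{E:b} from \eqref{E:a}, and use $|\Omega|-w\geq\xi$:
\[
\int|D\eta|^2+\ep^{-2}|u|^2(\xi^+)^2\leq\int\Big(\big(C|h|+|dw^-|\big)|D\eta|+\ep^{-1}|f||u|\xi^+\Big)+C\Lambda .
\]
Young's inequality and Lemma \ref{L:over} bound the first two terms in the statement. For the third, \eqref{E:b} gives
\[
\int\xi^+|\nabla u|^2\leq\|\ep\,dw\|_2\|d\xi^+\|_2+\|uw\|_2\|\ep^{-1}u\xi^+\|_2+\|f\|_2\|u\xi^+\|_2\leq C\Lambda,
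\]
where we used $\ep|dw|\leq|u||\nabla u|$. The fourth follows from $|\Omega|\leq\xi^++w^+$ and Lemma \ref{L:over}.
\end{proof}

As in \cite{LPS}, the small volume of the transition region turns the weak bound into a gain of a power of $\ep$.

\begin{proposition}[Integral bound on the discrepancy]\label{P:zeta}
We have $\int\zeta\leq C\Lambda\,\ep^{2/n}$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:H1}, \eqref{E:elem} and the Sobolev inequality,
\[
\int(\xi^+)^2\leq\frac43\int|u|^2(\xi^+)^2+|Z|^{2/n}\|\xi^+\|_{2n/(n-2)}^2\leq C\Lambda\,\ep^{4/n}.
\]
Now use $\zeta\leq2\xi^+\sqrt e$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Energy away from the vortex cores}

\begin{lemma}[Gradient of the energy density]\label{L:de}
We have $\ep\int|de|\leq C\Lambda$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz it suffices to show that
\[
\int|dw|^2+|D\Omega|^2+|\nabla^2u|^2\leq C\ep^{-2}\Lambda .
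\]
For $dw$ this follows from \eqref{E:alg} and Lemma \ref{L:over}. For $D\Omega$ we use in addition \eqref{E:Gaffney} and $d^*\Omega=\ep^{-1}j+h$. For $\nabla^2u$, consider the vector field with components
\[
Y_a=\sum_b\la\nabla_bu,\nabla^2_{b,a}u\ra+\la\nabla_au,\nabla^*\nabla u\ra
\]
in an orthonormal frame. Commuting derivatives, we find
\[
\Div Y=|\nabla^2u|^2-|\nabla^*\nabla u|^2-|u|^2|\omega|^2-\la\omega,\psi\ra+\operatorname{Ric}(\nabla u,\nabla u).
\]
Differentiating $\nabla_\nu u=0$ along $\partial M$ shows that $|Y\cdot\nu|\leq C|\nabla u|^2$ there. Hence $|\int\Div Y|\leq C\Lambda$ by Lemma \ref{L:Poh}. Finally, $\nabla^*\nabla u=f+\ep^{-1}wu$ and $|\omega|\leq\ep^{-2}+\ep^{-1}\xi^+$. So Proposition \ref{P:H1} bounds the integrals of the last four terms of $\Div Y$ by $C\ep^{-2}\Lambda$.
\end{proof}

For $K\geq4$, define the \emph{core region}
\[
\Ccal_K:=\{x\in M:\mu(B_{K\ep}(x))\geq K^{-n}\ep^{n-2}\}.
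\]

\begin{proposition}[Smallness of the energy outside the cores]\label{P:core}
We have $\mu(M\setminus\Ccal_K)\leq C\Lambda\,(K^{-1}+\ep)$.
\end{proposition}

\begin{proof}
Let $0\leq\phi\leq1$ be Lipschitz. Test $j=\ep^2d^*\omega-\ep h$ with $\phi j$, and \eqref{E:w} with $\ep^2\phi w$:
\begin{align*}
\int\phi\big(|j|^2+|u|^2|\Omega|^2\big)&=\int\ep^2\phi\la\omega,\psi\ra+\ep^2\la\omega,d\phi\wedge j\ra-\ep\phi\la h,j\ra,\\
\int\phi\big(\ep^2|dw|^2+|u|^2w^2\big)&=\int\ep\phi w|\nabla u|^2-\ep^2w\la d\phi,dw\ra-\ep\phi w\la f,u\ra .
\end{align*}
By \eqref{E:alg}, the left hand sides add up to $\int\phi|u|^2e$. Also $\ep^2|\omega|+\ep w\leq(1-|u|^2)^++\ep\xi^+$. Proposition \ref{P:H1} therefore gives
\[
\int\phi\big(|u|^2e-(1-|u|^2)^+|\nabla u|^2\big)\leq C\ep\Lambda\,(1+\|d\phi\|_\infty).
\]
The expression in brackets on the left is at least $e/2$ outside $Z$, and at least $-e$ on $Z$. Thus
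\begin{equation}\label{E:neck}
\int\phi\,e\leq3\int_Z\phi\,e+C\ep\Lambda\,(1+\|d\phi\|_\infty).
\end{equation}

Cover $M$ by balls $B$ of radius $\ep$ whose doubles $2B$ have bounded overlap. Call $B$ \emph{light} if $\mu(B)<K^{-n}\ep^{n-2}$. For a light ball, $|Z\cap B|^{1/n}\leq C\ep/K$ by \eqref{E:elem}. The H\"older and Sobolev inequalities then give
\[
\mu(Z\cap B)\leq|Z\cap B|^{1/n}\|e\|_{L^{n/(n-1)}(B\cap M)}\leq\frac CK\int_{2B\cap M}\big(\ep|de|+e\big).
\]
By Lemma \ref{L:de}, the sum over all light balls is at most $C\Lambda/K$. Let $U$ be the union of the other balls, and take
\[
\phi=\min\Big\{1,\frac{\dist(\cdot,U)}{(K-2)\ep}\Big\},
\]
with $\phi=1$ if $U=\emptyset$. Then $\phi=0$ on $U$ and $\phi=1$ on $M\setminus\Ccal_K$. The claim follows from \eqref{E:neck}.
\end{proof}

\subsection{Density ratios}

\begin{proposition}[Density ratio bounds at most points]\label{P:most}
Let $K\geq4$ and $4K\ep\leq r_0$. There is a set $G\subset M$ with $\mu(M\setminus G)\leq C\Lambda/K$ such that
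\[
C_K^{-1}\leq\rho^{2-n}\mu(B_\rho(x))\leq C_K\qquad\text{for }x\in G\text{ and }2K\ep\leq\rho\leq r_0/2 .
\]
Here $C_K$ depends in addition on $K$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:zeta}, the measure $\lambda:=(\tau^2+\ep^{-2/n}\zeta)\,dv\mres M$ has mass at most $C\Lambda$. Let $G$ be the set of $x\in\Ccal_K$ such that $\lambda(B_\rho(x))\leq K\mu(B_\rho(x))$ for all $\rho\leq r_0$. Besicovitch's theorem and Proposition \ref{P:core} give $\mu(M\setminus G)\leq C\Lambda/K$.

Let $x\in G$. Since $\varphi_\rho$ is a superposition of indicator functions of balls centered at $x$, we have $\int\varphi_\rho\,d\lambda\leq KI(\rho)$. Moreover $I(2K\ep)\geq K^{-n}\ep^{n-2}$. On $[2K\ep,r_0]$, Lemma \ref{L:mono} gives
\[
\frac{d}{d\rho}\log\big(\rho^{2-n}I(\rho)\big)\geq-a(\rho)-\frac{2K\ep^{2/n}}{\rho}-CK .
\]
Since $\ep^{2/n}|\log\ep|\leq C$, the integral of the right hand side over any subinterval is at least $-CK$. We conclude using $I(\rho)\leq\mu(B_\rho(x))\leq I(2\rho)$ and $I(r_0)\leq\Lambda_0$.
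\end{proof}

\section{Density bounds and rectifiability of the limit varifold}\label{S:rect}

We turn to the sequence in Theorem \ref{T:main}. In this section and the next, $\mu$ denotes the limit of $\mu_k$. Along a subsequence we have, as measures on $\widetilde M$,
\[
\mu_k\to\mu,\qquad T_k\,dv\to S\mu,\qquad (e_k+\tau_k^2)\,dv+e_k\Hcal^{n-1}\mres\partial M\to\sigma .
\]
The measure $\sigma$ is finite by Lemma \ref{L:Poh}. By \eqref{E:T}, Proposition \ref{P:zeta} and \eqref{E:Poh}, the symmetric tensor $S$ satisfies
\begin{equation}\label{E:S}
-g\leq S\leq g,\qquad\tr S\geq n-2,\qquad\Big|\int\la S,DX\ra\,d\mu\Big|\leq\int|X|\,d\sigma
\end{equation}
for all vector fields $X$ on $\widetilde M$, tangential or not.

\begin{proposition}[Density bounds for the limit measure]\label{P:dens}
For $\mu$-a.e.\ $x$, the ratio $\rho^{2-n}\mu(B_\rho(x))$ stays between two positive constants as $\rho\to0$.
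\end{proposition}

\begin{proof}
We may assume $\mu\neq0$. Fix a large $K$ and let $G_k$ be given by Proposition \ref{P:most}. A subsequence of the closures of $G_k$ converges in the Hausdorff distance to a compact set $G$, and $\mu(M\setminus G)\leq C/K$. Each $x\in G$ is a limit of points $x_k\in G_k$, and $B_{\rho/2}(x_k)\subset B_\rho(x)\subset B_{2\rho}(x_k)$ for large $k$. So the assertion holds on $G$. Now let $K\to\infty$.
\end{proof}

The next argument follows Ambrosio and Soner \cite{AS}.

\begin{proposition}[Rectifiability]\label{P:rect}
There is a rectifiable varifold $V$ with $\mu=2\pi\|V\|$ for which assertions (1), (2) and (4) of Theorem \ref{T:main} hold.
\end{proposition}

\begin{proof}
For $\mu$-a.e.\ $x$, Proposition \ref{P:dens} applies, $x$ is a Lebesgue point of $S$, and $\sigma(B_\rho(x))=O(\rho^{n-2})$. Blow up $\mu$ at such a point, with normalization $\rho^{2-n}$. A subsequence converges to a measure $\mu'\neq0$ on $\R^n$ with $\mu'(B_R)=O(R^{n-2})$ as $R\to\infty$. By \eqref{E:S}, $\int\la S(x),DX\ra\,d\mu'=0$ for all compactly supported $X$. This says that $\mu'$ is invariant under translations along the range of $S(x)$. The growth bound then forces $S(x)$ to have rank at most $n-2$.

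The eigenvalues of $S(x)$ are at most $1$ and their sum is at least $n-2$. Hence $S(x)$ is the orthogonal projection onto an $(n-2)$-plane. So $V:=\frac1{2\pi}\mu\otimes\delta_{S(x)}$ is a varifold. It has bounded first variation by \eqref{E:S}, and is rectifiable by (V1). This proves (2).

Since $\tr S=n-2$, \eqref{E:T} gives $\int(|\Omega_k|^2-w_k^2)\to0$. With Proposition \ref{P:zeta}, this proves (1).

For (4), note that $2A_k\,dv\to(g-S)\mu$ and $g-S\leq g$. If $X$ is tangential, \eqref{E:Poh} and \eqref{E:F} give
\[
2\pi|\delta V(\phi X)|\leq\Big(\liminf_{k\to\infty}2\int\phi\,\tau_k^2\Big)^{1/2}\Big(\int\phi|X|^2d\mu\Big)^{1/2}.
\]
For $\phi=1$, the Riesz theorem provides $H$ in the $L^2(\mu)$-closure of the tangential fields. For general $\phi$, let $X\to H$ in $L^2(\mu)$.
\end{proof}

\section{Integrality of the limit varifold}\label{S:int}

We follow the slicing strategy of Lin \cite{Lin}, as do Pigati and Stern \cite{PS}, but use only integral estimates. Write points of $\R^n$ as $(y,z)\in\R^{n-2}\times\R^2$. Let $Q=(-\frac12,\frac12)^{n-2}$, and let $\Disc_R\subset\R^2$ be the disc of radius $R$. The symbol $\Pi$ stands for either $\R^2$ or the half-plane $\{z_2\geq0\}$. Put
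\[
e^\parallel:=\sum_{a=1}^{n-2}A(\partial_{y_a},\partial_{y_a}).
\]

\begin{proposition}[Limits at scale $\ep$]\label{P:bubble}
Let $R_k\to\infty$. Equip $U_k=4Q\times(\Pi\cap\Disc_{R_k})$ with metrics converging locally smoothly to the Euclidean one. Let $(u_k,\nabla_k)$ be smooth pairs on $U_k$ which satisfy the boundary conditions along $4Q\times\partial\Pi$. Suppose that, with $\ep=1$,
\[
\sup_k\mu_k(U_k)<\infty,\qquad\int_{U_k}\tau_k^2+\varrho_k+e_k^\parallel\to0 .
\]
Then a subsequence converges in $L^2_{loc}(2Q\times\Pi)$, up to gauge, to a pair independent of $y$, and $e_k\to e$ in $L^1_{loc}(2Q\times\Pi)$. If $\Pi=\R^2$, the limit is a smooth planar solution of finite energy. If $\Pi$ is the half-plane, then $e=0$.
\end{proposition}

\begin{proof}
All local statements below hold up to $\partial\Pi$. Since $|j_k|^2\leq e_k+\varrho_k$, the forms $d^*\omega_k=j_k+h_k$ are bounded in $L^2$. Apply \eqref{E:Gaffney} to cutoffs of $\omega_k$, and absorb the boundary term by the trace inequality. This bounds $\omega_k$ in $H^1_{loc}$, so we may assume $\omega_k\to\omega$ in $L^2_{loc}$.

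Let $\alpha_k$ be the primitive of $\omega_k$ given by the Poincar\'e homotopy formula, averaged over base points in a fixed ball. This operator is bounded in $L^2$ on every bounded convex domain containing the ball \cite[Section 4]{IL}. Thus $\alpha_k\to\alpha$ in $L^2_{loc}(2Q\times\Pi)$, and $\nabla_k=d-i\alpha_k$ in a suitable trivialization.

We have $|u_k|^2\leq1+2w_k^-$ with $w_k^-\to0$ in $L^2$. Also $du_k=\nabla_ku_k+i\alpha_ku_k$ is bounded in $L^1_{loc}$. So a subsequence of $u_k$ converges in $L^4_{loc}$ to some $u$ with $|u|\leq1$. Then $\nabla_ku_k\rightharpoonup\nabla u$ in $L^2_{loc}$, where $\nabla=d-i\alpha$, and $u\in H^1_{loc}$. Passing to the limit, we get
\begin{equation}\label{E:weak}
\int\la\nabla u,\nabla v\ra=\int w\la u,v\ra,\qquad\int\la\omega,d\beta\ra=\int\la j,\beta\ra
\end{equation}
for compactly supported $v\in H^1\cap L^\infty$ and smooth $\beta$. These test fields need not vanish on $\partial\Pi$. For a cutoff $\phi$, we have
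\[
\int\phi|\nabla_ku_k|^2=\int\phi\big(w_k|u_k|^2+\la f_k,u_k\ra\big)-\la\nabla_ku_k,u_k\,d\phi\ra .
\]
By \eqref{E:weak} with $v=\phi u$, the right hand side tends to $\int\phi|\nabla u|^2$. Hence $\nabla_ku_k$ converges strongly, and $e_k\to e$ in $L^1_{loc}$.

The limit satisfies $e^\parallel=0$. As $\omega$ is closed, this gives $\omega=\omega_{12}(z)\,dz_1\wedge dz_2$. After a change of gauge, $\alpha$ is a form on $\Pi$, and then $\partial_{y_a}u=0$. So we have a solution of \eqref{E:weak} on $\Pi$ with finite energy. If $\Pi=\R^2$, it is smooth in a Coulomb gauge by elliptic regularity in two dimensions.

If $\Pi$ is the half-plane, extend $u$ and $\alpha$ by pulling them back under the reflection $z_2\mapsto-z_2$. The extension solves \eqref{E:weak} on $\R^2$, as one sees by adding the identities for the two half-planes. So \eqref{E:vortex} holds. But $\omega_{12}$ is odd in $z_2$ and $w$ is even, so both vanish. Then $|u|=1$ and $j=d^*\omega=0$, and \eqref{E:alg} gives $e=0$.
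\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Only (3) remains to be shown.

\emph{Step 1: Choice of a point.} Passing to a subsequence, we may assume for every integer $K\geq4$ that $\mu_k\mres(M\setminus\Ccal_{K,k})\to\kappa_K\mu$, with $0\leq\kappa_K\leq1$. Proposition \ref{P:core} gives $\int\kappa_K\,d\mu\leq C/K$. By Fatou's lemma and standard differentiation theorems, $\mu$-a.e.\ point $x_0$ has the following properties:
\begin{itemize}
\item $x_0$ is a Lebesgue point of $S$ and of each $\kappa_K$, and $\liminf_{K}\kappa_K(x_0)=0$;
\item $\mu$ has tangent plane $S(x_0)$ at $x_0$, with multiplicity $\theta\in(0,\infty)$;
\item $\sigma(B_\rho(x_0))=O(\rho^{n-2})$.
\end{itemize}
We must show that $\theta\in2\pi\mathbb Z$. If $x_0\in\partial M$, the tangent plane is tangent to $\partial M$, because $\mu$ is supported in $M$. So in all cases there is a chart centered at $x_0$ in which $g(0)$ is Euclidean, the tangent plane is $P=\{z=0\}$, and $M$ is $\R^{n-2}\times\Pi$.

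Dilate the chart by $r_k^{-1}$, and replace $g$ by $r_k^{-2}g$ and $\ep_k$ by $\ep_k/r_k$. This multiplies the integrals of $e_k$, $e_k^\parallel$ and $\varrho_k$ by $r_k^{2-n}$, and that of $\tau_k^2$ by $r_k^{4-n}$. It preserves the core regions. Let $r_k\to0$ sufficiently slowly, and keep the same notation. Recall that $2A_k\,dv\to(g-S)\mu$ and $\int\varrho_k\to0$ before rescaling. We thus obtain $\ep_k\to0$ and
\begin{gather}
\mu_k\to\theta\Hcal^{n-2}\mres P,\qquad\mu_k\mres(M\setminus\Ccal_{K,k})\to\kappa_K(x_0)\,\theta\Hcal^{n-2}\mres P,\label{E:blow1}\\
s_k:=\tau_k^2+\varrho_k+e_k^\parallel+e_k\mathbf 1_{\{|z|\geq1\}}\to0\quad\text{in }L^1_{loc}.\label{E:blow2}
\end{gather}

\emph{Step 2: The energy of slices.} Let $\chi\in C_c^\infty(\Disc_2)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $\Disc_1$. Set
\[
m_k(y):=\int_\Pi\chi\,e_k\sqrt{\det g_k}\,dz .
\]
Insert the tangential field $X=\phi(y)\chi(z)\partial_{y_a}$ into \eqref{E:Poh}. The Christoffel symbols tend to zero. Both $A_k(\partial_{y_a},\cdot)$ and $F_k(\partial_{y_a})$ tend to zero in $L^1_{loc}$, by \eqref{E:blow2} and Cauchy--Schwarz. The only other term is $\int m_k\,\partial_a\phi\,dy$. Thus $\partial_am_k$ has the form required in (V2), and $m_k\to\theta$ in $L^1_{loc}$.

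\emph{Step 3: Choice of a column.} Fix $K$, and put
\[
\Gamma_R(y):=(y+R\ep_kQ)\times(\Pi\cap\Disc_2).
\]
For any measure $\lambda$ and large $k$, Fubini's theorem gives
\[
\int_Q\ep_k^{2-n}\lambda(\Gamma_R(y))\,dy\leq R^{n-2}\lambda(2Q\times\Disc_2).
\]
Also, $\ep_k^{2-n}\int_{\Gamma_1(y)}\chi\,d\mu_k$ is the mean of $m_k$ over $y+\ep_kQ$. By Step 2, \eqref{E:blow1}, \eqref{E:blow2} and Chebyshev's inequality, we can choose $y_k\in Q$ such that the columns $\Gamma_R=\Gamma_R(y_k)$ satisfy
\begin{gather}
\ep_k^{2-n}\mu_k(\Gamma_1)\to\theta,\qquad\limsup_k\ep_k^{2-n}\mu_k(\Gamma_1\setminus\Ccal_{K,k})\leq C(n)\,\theta\,\kappa_K(x_0),\label{E:col1}\\
\sup_k\ep_k^{2-n}\mu_k(\Gamma_{8K})<\infty,\qquad\ep_k^{2-n}\int_{\Gamma_{8K}}s_k\to0 .\label{E:col2}
\end{gather}

\emph{Step 4: Counting vortices.} Translate $y_k$ to $0$ and dilate by $\ep_k^{-1}$. Each point of the set
\[
\Ccal_{K,k}\cap\Gamma_1\cap\{|z|\leq\ep_k^{-1}\}
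\]
is now the center of a ball of radius $K$ which carries energy at least $K^{-n}$, all of it in $\Gamma_{8K}$. By \eqref{E:col2}, boundedly many balls of radius $2K$ cover this set. Pass to a subsequence and merge centers which stay at bounded distance from each other. The set is then contained in $\bigcup_{l=1}^{l_0}Q\times\Disc_{R_0}(z_k^l)$, where $l_0\geq0$ and $R_0$ are fixed and $|z_k^l-z_k^{l'}|\to\infty$ for $l\neq l'$. Enlarging $R_0$, we may also assume that each $z_k^l$ either lies on $\partial\Pi$ or has distance from it tending to infinity.

By \eqref{E:col2}, Proposition \ref{P:bubble} applies around each $z_k^l$. By Section \ref{SS:vortex}, the $l$-th limit has planar energy $2\pi N_l$ for an integer $N_l\geq0$. For each fixed $R\geq R_0$, the sets $Q\times\Disc_R(z_k^l)$ are eventually disjoint. By \eqref{E:col1} and \eqref{E:col2}, the rest of $\Gamma_1$ carries energy at most $C(n)\theta\kappa_K(x_0)+o(1)$. Letting $k\to\infty$ and then $R\to\infty$, we obtain
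\begin{equation}\label{E:count}
0\leq\theta-2\pi\sum_lN_l\leq C(n)\,\theta\,\kappa_K(x_0).
\end{equation}
Since $\liminf_K\kappa_K(x_0)=0$, the distance from $\theta$ to $2\pi\mathbb Z$ is zero.
\end{proof}

\section{Critical points, flows and the Willmore functional}\label{S:appl}

\subsection{Critical points}
For exact solutions we can argue as in \cite{LPS}, with a weak pointwise bound. This gives monotonicity at every point.

\begin{proposition}[Uniform almost monotonicity]\label{P:uniform}
Let $(u,\nabla)$ be a smooth solution of \eqref{E:EL} with $E_\ep\leq\Lambda_0$, and let $\ep$ be sufficiently small. Then $\xi\leq C\ep^{-1+1/n}$, and
\[
s^{2-n}\mu(B_s(x))\leq C\rho^{2-n}\mu(B_\rho(x))\qquad\text{for all }x\in M\text{ and }\ep\leq s\leq\rho\leq r_0 .
\]
\end{proposition}

\begin{proof}
Here $f=h=0$, and $w\geq0$ by Lemma \ref{L:over}. Repeat the proof of Proposition \ref{P:H1} with $\phi\eta$ and $\phi\xi^+$ in place of $\eta$ and $\xi^+$, where $\phi\geq0$ is Lipschitz. This gives
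\begin{equation}\label{E:local}
\begin{aligned}
&\int\phi\big(|d\xi^+|^2+\ep^{-2}|u|^2(\xi^+)^2\big)+\xi^+\la d\phi,d\xi^+\ra\\
&\qquad\leq C\int\phi|\Omega|^2+C\int_{\partial M}\phi|\Omega|^2 .
\end{aligned}
\end{equation}
In particular, $(\xi^+)^2$ is a weak subsolution of the Neumann problem with interior and boundary data $C|\Omega|^2$. The standard $L^\infty$ estimate and Lemma \ref{L:Poh} yield
\[
\sup(\xi^+)^2\leq C\big\||\Omega|^2\big\|_{L^n(M)}+C\big\||\Omega|^2\big\|_{L^n(\partial M)}\leq C\|\Omega\|_\infty^{2-2/n}.
\]
Since $\|\Omega\|_\infty\leq\ep^{-1}+\sup\xi^+$, the first claim follows.

Next take $\phi=\varphi_{2\rho}^2$ in \eqref{E:local}, with $\rho\leq r_0/4$. By Young's inequality and \eqref{E:bdry},
\[
\int_{B_\rho(x)\cap M}|u|^2(\xi^+)^2\leq C\ep^2\rho^{-2}\mu(B_{2\rho}(x)).
\]
This controls $\xi^+$ outside $Z$. On $Z$ we use the pointwise bound and the volume bound in \eqref{E:elem}. Altogether,
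\[
\int\varphi_\rho\,\zeta\leq C\big(\ep\rho^{-1}+\ep^{1/n}\big)I(4\rho).
\]
By Lemma \ref{L:mono}, the function $\Theta(\rho):=\rho^{2-n}I(\rho)$ satisfies
\[
\Theta'(\rho)\geq-a(\rho)\Theta(\rho)-C\big(\ep\rho^{-2}+\ep^{1/n}\rho^{-1}\big)\Theta(4\rho).
\]
Let $R\geq1$ and $R\ep\leq\rho\leq r_0$, and let $\Theta^*$ be the supremum of $\Theta$ on $[R\ep,\rho]$. On $[\rho/4,\rho]$ we have $\Theta\leq4^{n-2}\Theta(\rho)$. Integrating the differential inequality up to $\rho/4$, we obtain
\[
\Theta^*\leq C\Theta(\rho)+C\big(R^{-1}+\ep^{1/n}|\log\ep|\big)\Theta^* .
\]
Fix $R$ large. For small $\ep$ the last term can be absorbed. Finally, radii with bounded ratio are compared by inclusion of balls, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}(1)]
Stationarity and integrality follow from Theorem \ref{T:main}. Suppose that $|u_k(x_k)|\leq\delta$. Rescale by $\ep_k^{-1}$ in a chart around $x_k$ which flattens the boundary. By Proposition \ref{P:uniform}, the rescaled curvature is bounded, and so is the connection form in the radial gauge. Then $u_k$ is a bounded solution of a divergence form system with the Laplacian as principal part, bounded lower order coefficients, and the conormal boundary condition. By $W^{1,p}$ estimates it is uniformly H\"older continuous. Hence $\mu_k(B_{\ep_k}(x_k))\geq c(\delta)\ep_k^{n-2}$. By Proposition \ref{P:uniform}, every limit point of $x_k$ lies in $\spt\|V\|$.

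Conversely, suppose that along a subsequence $|u_k|>\delta$ on an open set meeting $\spt\|V\|$. Run the argument of Section \ref{S:int} for this subsequence, at a point $x_0$ of that set. None of the planar limits has a zero, so all $N_l$ vanish. Then \eqref{E:count} forces $\theta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}(2)]
We adapt the two-parameter construction of \cite[Section 7]{PS}. Fix $\ep$, write $\nabla=d-i\alpha$, and let
\[
\Acal:=\{\alpha\in H^1:d^*\alpha=0,\ \alpha(\nu)=0\}.
\]
We use the following facts from Hodge theory \cite{Schw}. Any $\alpha\in L^2$ with $d\alpha\in L^2$ is brought into $\Acal$ by subtracting an exact form, which depends continuously on $\alpha$. The closed forms in $\Acal$ make up a finite dimensional space $\Acal_0$. The $H^1$ norm on $\Acal$ is controlled by $\|d\alpha\|_2$ and the projection of $\alpha$ to $\Acal_0$. The elements of $\Acal_0$ of the form $-i\bar\gamma\,d\gamma$, with $\gamma:M\to S^1$, form a lattice of full rank.

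Choose finite dimensional spaces of smooth forms $\Acal_0\subset\Acal_1\subset\cdots$ whose union is dense in $\Acal$. Replace the potential by $\ep^{-2}(|u|-1)^2$ where $|u|>1$. The resulting functional $\widetilde E$ is $C^1$ on $H^1(M;\mathbb C)\times\Acal_m$. Let $c_m$ be the infimum of $\max\widetilde E$ over all continuous families $(u_p,\alpha_p)$, $p\in\overline\Disc_1$, in this space with $(u_p,\alpha_p)=(p,0)$ for $|p|=1$. The sequence $c_m$ is nonincreasing.

\emph{Lower bound.} Let $a_0>0$ be smaller than the $L^2$ norm of every nonzero lattice element. By connectedness and Brouwer's theorem, every family meets the set
\[
\{\|\alpha\|_2=a_0\}\cup\Big\{\|\alpha\|_2\leq a_0,\ \int u=0\Big\}.
\]
Suppose that $\widetilde E\to0$ along a sequence in this subset of $H^1\times\Acal$. Then $\alpha$ is bounded in $H^1$, $du$ is bounded in $L^1$, and $|u|\to1$ in $L^2$. So a subsequence converges in $L^2$ to a pair with $|u|=1$, $d\alpha=0$ and $du=i\alpha u$. This $\alpha$ lies in the lattice, so $\alpha=0$ and $u$ is constant. Such a pair does not belong to the set, a contradiction. Hence $\lim c_m>0$.

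\emph{Upper bound.} Triangulate $M$, and send the vertices to points of $\mathbb C$ in general position. The piecewise affine extension $\Phi$ is Lipschitz, and the preimage of any disc of radius $\ep$ has volume at most $C\ep^2$. Fix a smooth pair $(u_*,\alpha_*)$ on $\mathbb C$, with $|u_*|\leq1$, which equals $(e^{i\vartheta},d\vartheta)$ outside $\Disc_1$. Pull it back by $\ep^{-1}\big(\Phi+\frac p{1-|p|}\big)$ and change gauge into $\Acal$. This gives a continuous family in $H^1\times\Acal$ with the required boundary values, with $|u_p|\leq1$ and with energy at most $C(M,g)$. Project $\alpha_p$ to $\Acal_m$. As the family is compact, the energies converge uniformly when $m\to\infty$. Hence $\lim c_m\leq C(M,g)$.

\emph{Critical points for fixed $m$.} Apply the min-max principle \cite[Chapter 3]{Gh} in the complete metric obtained by dividing the norm at $(u,\alpha)$ by $1+\|(u,\alpha)\|$, a device due to Cerami. We get a sequence with $\widetilde E\to c_m$ and $(1+\|(u,\alpha)\|)\|\widetilde E'\|\to0$. A gauge transformation $\gamma$ from the lattice moves the projection of $\alpha$ to $\Acal_0$ into a fixed bounded set. Multiplication by $\gamma^{\pm1}$ has norm at most $C(1+\|\alpha\|)$ on $H^1$. So the result is a bounded Palais--Smale sequence. It subconverges, because $\widetilde E'$ is a compact perturbation of an isomorphism. The limit $(u_m,\alpha_m)$ is critical at level $c_m$. Testing with $(1-|u_m|^{-1})^+u_m$ shows that $|u_m|\leq1$.

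\emph{The limit $m\to\infty$.} The pairs $(u_m,\alpha_m)$ are bounded in $H^1\times\Acal$. A weak limit $(u,\alpha)$ is critical for variations $v\in H^1\cap L^\infty$ and $\beta\in\Acal$. It is also critical for $\beta=d\phi$, as one sees by taking $v=i\phi u$. Testing with the pairs themselves gives
\[
\int|\nabla_mu_m|^2=\ep^{-1}\int w_m|u_m|^2,\qquad\ep^2\int|d\alpha_m|^2=\int\la j_m,\alpha_m\ra,
\]
and the same identities for the limit. The right hand sides converge, so $E_\ep(u,\nabla)=\lim c_m>0$.

Testing with a squared cutoff times $u$ gives $\int_{B_\rho\cap M}|\nabla u|^2\leq C_\ep\rho^{n-2}$. Hence $\int_{B_\rho\cap M}|j|\leq C_\ep\rho^{n-1}$. The form $\alpha$ weakly solves $(d^*d+dd^*)\alpha=\ep^{-2}j$ with absolute boundary conditions, and the Green kernel of this problem is $O(\dist^{2-n})$. So $\alpha$ is bounded. Linear elliptic estimates now show that the pair is smooth and solves \eqref{E:EL}.

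Finally, apply Proposition \ref{P:most} with $\Lambda=\mu(M)>0$ and a fixed $K$ such that $C/K<1$. Then $G\neq\emptyset$, which gives a lower bound for $E_\ep$ independent of $\ep$.
\end{proof}

\subsection{Gradient flows}

\begin{proof}[Proof of Theorem \ref{T:flow}]
We pass to the limit as in Ilmanen \cite{Il}. Use \eqref{E:edot} with $v=-f$ and $\beta=-\ep^{-1}h$, and integrate by parts:
\begin{equation}\label{E:loc-energy}
\frac d{dt}\int\phi\,e_k=\int\partial_t\phi\,e_k+\mathcal B_k(t),\qquad\mathcal B_k(t):=\int F_k(D\phi)-2\phi\,\tau_k^2 .
\end{equation}
Taking $\phi=1$ shows that the energy decreases and that $\int\Wcal_{\ep_k}dt\leq\Lambda_0$. Hence, for each smooth $\phi$, the functions $t\mapsto\int\phi\,e_k$ are bounded in $BV_{loc}$. Helly's theorem gives a subsequence with $\mu_k(t)\to\mu(t)$ for all $t$.

By Fatou's lemma, $\int\liminf_k\Wcal_{\ep_k}dt\leq\Lambda_0$. So for a.e.\ $t$, Theorem \ref{T:main} applies along a further subsequence. The varifold $V_t$ does not depend on this subsequence, because a rectifiable varifold is determined by its weight. This proves all assertions except \eqref{E:Brakke}.

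Suppose first that $\phi>0$ and $\partial_\nu\phi=0$. By \eqref{E:Poh}, $\int F_k(D\phi)=-\int\la T_k,D^2\phi\ra$, which is uniformly bounded. If $\limsup_k\mathcal B_k(t)>-\infty$, then $\Wcal_{\ep_k}$ is bounded along a subsequence realizing this upper limit. Parts (2) and (4) of Theorem \ref{T:main} therefore give, for a.e.\ $t$,
\[
\limsup_k\mathcal B_k(t)\leq\int\big(H\cdot D\phi-\phi|H|^2\big)\,d\mu(t).
\]
Integrate \eqref{E:loc-energy} in time. Since $\mathcal B_k$ is bounded above, Fatou's lemma yields \eqref{E:Brakke}. For $\phi\geq0$, apply this to $\phi+\delta$ and let $\delta\to0$.
\end{proof}

\subsection{The Willmore functional}

\begin{proof}[Proof of Theorem \ref{T:Gamma}]
\emph{Lower bound.} We may assume that the lower limit is a finite limit and that Theorem \ref{T:main} applies. By \eqref{E:alg}, the form $\omega_k+dj_k=\psi_k+2w_k\Omega_k$ has norm at most $e_k$. Also $j_k=\ep_k(d^*\Omega_k-h_k)\to0$ as distributions in the interior. Hence $|\int_\Sigma\beta|\leq\int|\beta|\,d\|V\|$ for all test forms $\beta$, which means that $\|V\|\geq\Hcal^{n-2}\mres\Sigma$. The inequality now follows from (V3) and Theorem \ref{T:main}(2) and (4).

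\emph{Recovery sequence.} We use the usual ansatz, as in \cite{DPP,BdP}. The oriented normal bundle of $\Sigma$ is a Hermitian line bundle with a connection. Pull it back to a tubular neighborhood, and call the pulled back connection $\nabla^N$. Let $z$ be the tautological section and $r=|z|$. Define a $1$-form $\Xi$ by $\nabla^N(z/r)=i\Xi\,z/r$. With the profiles of Section \ref{SS:vortex}, set
\[
u=\mathsf f(r/\ep)\,z/r,\qquad\nabla=\nabla^N-i\mathsf a(r/\ep)\,\Xi .
\]
Cut off $1-\mathsf f$ and $1-\mathsf a$ at a fixed distance from $\Sigma$. This causes exponentially small errors, and makes $u$ a parallel unit section near the edge of the tube. We use $u$ to extend the bundle and the pair trivially to the rest of $M$.

Take Fermi coordinates $(y,z)$, with indices $a,b$ for $y$ and $p,q$ for $z$. Then $\nabla^N=d+i\Gamma$ with $\Gamma=\Gamma_a(y)dy^a$, and
\[
u=\mathsf f\,e^{i\vartheta},\qquad\alpha=\mathsf a\,d\vartheta-(1-\mathsf a)\Gamma .
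\]
So the pair is smooth across $\Sigma$, and admissible. Fix a normal fibre, and choose the normal frame so that $\Gamma$ vanishes at its base point. Write $O_m$ for terms bounded by $C\ep^{-m}e^{-cr/\ep}$, with constants depending on $\Sigma$. For the quantities below, a $z$-derivative raises $m$ by one, a $y$-derivative leaves it unchanged, and a factor $r$ lowers it by one.

The components $\nabla_pu=O_1$ and $\omega_{pq}=O_2$ are those of the planar vortex. The components $\nabla_au=O_0$ and $\omega_{ap}=O_1$ vanish on the chosen fibre, and $\omega_{ab}=O_0$. With $H=H_\Sigma$, the metric satisfies
\[
g^{pq}=\delta_{pq}+O(r^2),\qquad g^{ap}=O(r),\qquad\partial_p\log\sqrt{\det g}=-H^p+O(r),
\]
and $g^{ap}=O(r^2)$ on the chosen fibre. On this fibre, the coordinate formulas for $\nabla^*\nabla$ and $d^*$ give
\[
\nabla^*\nabla u=-\nabla_p\nabla_pu+\nabla_Hu+O_0,\qquad d^*\omega=-\partial_p\omega_{pq}\,dz^q+\iota_H\omega+O_1,
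\]
and $j=j_q\,dz^q$. The planar equations cancel the leading terms, so that
\[
f=\nabla_Hu+O_0,\qquad h=\iota_H\Omega+O_0 .
\]
By \eqref{E:vortex}, the planar vortex satisfies $2A(H,H)=|H|^2e$. Thus $2\tau^2=|H|^2e+O_1$. A term $O_1$ has integral $O(\ep)$, and the planar vortex has energy and flux $2\pi$. Integrating over the fibres, we obtain
\[
E_\ep\to2\pi\Hcal^{n-2}(\Sigma),\qquad\Wcal_\ep\to2\pi\int_\Sigma|H|^2,\qquad\int\omega\wedge\beta\to2\pi\int_\Sigma\beta .\qedhere
\]
\end{proof}

\end{document}
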